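\documentclass{article}
\usepackage{amsmath,amssymb,slashed,cite}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\nb}{\bar n}
\numberwithin{equation}{section}

\begin{document}

\title{Alien operators for PDF evolution at arbitrary loop order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Off-shell calculations of the singlet splitting functions of QCD require gauge-variant (alien) counterterms. At arbitrary spin $N$ these have been computed for a limited number of loops and legs. We determine their abelian part, meaning the terms with the fewest structure constants, at every loop order and for any number of gluons. In forward and non-forward kinematics it is fixed by the mixing of the physical operators into those of a scalar probe with Casimir $C_A/4$. In the forward case all couplings reduce to one gauge-independent constant per operator. We compute the $n_f^{L-1}$ term of this constant at $L$ loops in closed form, for all $L$ and all even $N$. In particular, we obtain at all multiplicities the complete two-loop aliens of the quark operator and the complete $n_f$-dependence of those of the gluon operator.
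\end{abstract}

\section{Introduction}
\label{sec:intro}

The evolution of parton distribution functions (PDFs) is controlled by the anomalous dimensions of the twist-two operators. In off-shell operator matrix elements (OMEs), the singlet operators mix with gauge-variant \textit{alien} operators \cite{DT,JL,HvN}, whose general form follows from a generalized BRST symmetry \cite{FH}. The constraints from this symmetry and its anti-BRST partner were used in \cite{FHMV,source} to reconstruct the one-loop alien couplings with up to five legs for all $N$. Direct calculations gave the same one-loop vertices \cite{GMY,GMY5}, as well as the three-leg vertices at two loops and the two-leg vertices at three loops \cite{GMY}. The recent computation of the four-loop singlet splitting functions added the four-leg vertices at two loops, and includes checks with six legs at one loop \cite{GMSSY}.

Each of these results has a fixed number of loops and legs. Here we remove both restrictions for an infinite class of colour structures. The class contains the whole one-loop counterterm and the highest power of $n_f$ at every order. The main results are the all-order formulae (\ref{eq:general}) and (\ref{eq:forward}), and the explicit $L$-loop couplings (\ref{eq:etag}) and (\ref{eq:etaq}). The remaining colour structures, which start with the two-loop $C_A^2$ term of the gluon operator, are not determined.

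Following \cite{GMSSY}, we extract all aliens from the ghost vertex with parallel external momenta. We sum the external gluons into Wilson lines, as in the background-field approach to light-ray operators \cite{BB}. Our summation of quark loops is of the type introduced in \cite{PMP}. For the physical singlet anomalous dimensions at large $n_f$, see \cite{BG}.

\section{Operator mixing and aliens}
\label{sec:aliens}

We work in a linear covariant gauge with parameter $\xi$, in $d=4-2\ep$ dimensions and in the $\overline{\rm MS}$ scheme, with $a_s=g_s^2/(4\pi)^2$ and $T_F=1/2$. We write $[X,Y]^a=f^{abc}X^bY^c$ and $D_\mu X=\partial_\mu X+g_s[A_\mu,X]$. Let $\Delta$ and $\nb$ be lightlike vectors with $\Delta\cdot\nb=1$, and set
\begin{equation}
A=\Delta\cdot A,\qquad \partial=\Delta\cdot\partial,\qquad D=\Delta\cdot D,\qquad F_\nu=F_{\nu\mu}\Delta^\mu,\qquad \tau=\nb\cdot x .
\end{equation}
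A subscript $+$ or $-$ denotes contraction with $\Delta$ or $\nb$, respectively. For even $N$, the singlet operators in their standard relative normalization are
\begin{equation}
\Op_g=\tfrac12F_\nu^a\,(D^{N-2}F^\nu)^a,\qquad
\Op_q=-\tfrac i2\,\bar\psi\slashed\Delta D^{N-1}\psi .
\end{equation}
We add $J(\tau)\,\Op_i$ to the Lagrangian and work to first order in $J$. Forward kinematics corresponds to $J=1$.

We take the structure of the counterterms from \cite{JL,FH,FHMV}. Besides gauge-invariant operators, the renormalization of $\Op_i$ requires
\begin{equation}
\label{eq:alien}
\big(D_\nu F^{\nu;a}+g_s\bar\psi\slashed\Delta T^a\psi\big)\,\G_i^a-(\partial\bar c^a)\,X_i^a,
\qquad X_i=\delta_c\G_i-g_s[\G_i,c],
\end{equation}
where $\delta_cA=Dc$ and $\G_i$ is a polynomial in $A,\partial A,\partial^2A,\dots$. This is the only BRST-exact expression of twist two. For non-constant $J$ the twist counting is the same, and the ghost equation still ensures that $\bar c$ is differentiated. The only change is that $\partial$ may also act on $J$, which we include in $\G_i$. The ghost term determines $\G_i$: if $X_i=0$, then $\G_i$ is gauge covariant, and it vanishes because $A$ can locally be gauged away. For $J=1$ the expansion
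\begin{align}
\label{eq:couplings}
\G^a={}&\eta\,\partial^{N-2}A^a+g_sf^{abc}\sum_{i+j=N-3}\kappa_{ij}\,\partial^iA^b\,\partial^jA^c\nonumber\\
&+g_s^2\sum_{i+j+k=N-4}\big(f^{abe}f^{cde}\kappa^{(1)}_{ijk}+d_4^{abcd}\kappa^{(2)}_{ijk}+\dots\big)\,\partial^iA^b\,\partial^jA^c\,\partial^kA^d+\dots
\end{align}
defines the alien couplings of \cite{FHMV}. Here $d_4$ is the adjoint trace averaged over orderings.

To organize the colour factors, we use the commutation relations to express all quark traces through structure constants and symmetrized traces. We then replace $f^{abc}\to\lambda f^{abc}$, keeping the symmetrized traces fixed. The Jacobi identity and the invariance of the traces are homogeneous in $\lambda$, so gauge invariance holds for every $\lambda$. At $\lambda=0$ the gluons become photons and the diagrams are those of massless QED. We call this the \textit{abelian theory}.

We show below that the ghost vertex with $n$ gluons contains at least $n+2$ structure constants. The terms with exactly $n+2$, and the corresponding terms of $\G_i$, form the \textit{abelian part}. At $L$ loops, counting vertices gives
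\begin{equation}
\label{eq:count}
\#(\text{structure constants})+\#(\text{indices on quark traces})=2L+n .
\end{equation}
Each trace carries at least two indices. The abelian part therefore contains the full one-loop result, all $n_f^{L-1}$ terms at $L$ loops, and the $C_Fn_f$ terms at three loops. Since every diagram with $\Op_q$ has a quark loop, it also contains the full two-loop result for $\Op_q$.

\section{Solving the ghost vertex to all orders}
\label{sec:solve}

Define the matrix $\A^{ac}=g_sf^{abc}A^b$ and the differential polynomials
\begin{equation}
\label{eq:E}
E_0=1,\qquad E_{j+1}=\partial E_j+\tfrac12\A E_j-E_j\A .
\end{equation}
For a matrix $Y$, let $P[Y]^a=-f^{abc}Y^{bc}/(g_sC_A)$. Then $P[\A]=A$, and $P$ annihilates symmetric matrices.

Next, couple a complex scalar $\Phi$ with charge $e$ to one photon of the abelian theory. To first order in $e^2$, and to all orders in $a_s$, the insertion of $J\Op_i$ in the scalar two-point function requires a counterterm
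\begin{equation}
\label{eq:z}
J\sum_{m+n=N}z^i_{mn}\,\partial^m\Phi^\dagger\,\partial^n\Phi,\qquad z^i_{mn}=z^i_{nm},
\end{equation}
which we evaluate at $e^2=g_s^2C_A/4$. We will show that, at every loop order and for every $\xi$, the abelian part of the alien counterterm is
\begin{equation}
\label{eq:general}
\boxed{\;\G_i=2\sum_{m+n=N}z^i_{mn}\sum_{r+s\le m-1}(-1)^{m+r}\binom{m-1-r}{s}(\partial^sJ)\,P\big[E_rE^T_{N-1-r-s}\big]\;}
\end{equation}
with $r,s\geq0$. For $J=1$ this reduces to
\begin{equation}
\label{eq:forward}
\boxed{\;\G_i=\eta_i\,\widehat\G_N,\qquad \widehat\G_N=\sum_{j=0}^{N-1}(-1)^jP\big[E_jE^T_{N-1-j}\big]\;}
\end{equation}
with $\eta_i=\sum(-1)^mz^i_{mn}$. Since $\widehat\G_N=\partial^{N-2}A+O(A^2)$, the constant $\eta_i$ is the abelian part of the two-leg coupling in eq.~(\ref{eq:couplings}).

\subsection{Reduction to two-gluon exchange}

The polynomial $X_i$ involves only $A$, $c$, $J$ and their derivatives along $\Delta$. It can thus be computed by expanding the fields as
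\begin{equation}
A_\mu=\nb_\mu A(\tau)+Q_\mu,\qquad c=c(\tau)+\chi .
\end{equation}
From now on $D_\mu$ refers to the background, which is a pure gauge and satisfies the gauge condition. We introduce orthogonal matrices $U(\tau)$, $V(\tau)$ and $M(\tau)$ by
\begin{equation}
(\partial+\A)U=0,\qquad(\partial+\tfrac12\A)V=0,\qquad M=V^{-1}U .
\end{equation}
They obey
\begin{equation}
\label{eq:M}
\partial M=-\tfrac12V^{-1}\A U,\qquad V\partial^jM=(\partial+\tfrac12\A)^jU=E_jU .
\end{equation}
The half-strength line $V$ diagonalizes the ghost operator. Indeed, $\Box=2\partial\partial_--\partial_\perp^2$ gives
\begin{equation}
\label{eq:FP}
\partial^\mu D_\mu=\Box+\A\,\partial_-=V\,\Box\,V^{-1}.
\end{equation}

Rotating the quantum gluon and quark fields by the gauge transformation $U$ removes the background from the classical Lagrangian and from $\Op_i$. It survives only in the gauge-fixing and ghost terms, and only through $\A$. Each external gluon therefore comes with one structure constant. We treat $\A$ as being of order one and count the remaining powers of $\lambda$.

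Every vertex of a quantum gluon with a ghost costs one power. A one-particle irreducible (1PI) graph has at least two such vertices on the open ghost line, which proves the lower bound $n+2$. At order $\lambda^2$ there are exactly two, and the rest of the graph is evaluated at $\lambda=0$.

Counterterm insertions do not change this picture. The renormalization constants of the ghost field and of the ghost-gluon vertex are $1+O(\lambda^2)$. By induction on the number of loops, $X_i=O(\lambda^2)$ and $\G_i=O(\lambda)$, and a loop graph with an alien insertion is then at least $O(\lambda^3)$. Hence all subdivergences at order $\lambda^2$ are removed by renormalizing the abelian theory.

Integrating out $\chi$ in the ghost Lagrangian $\partial^\mu\bar c\,(D_\mu c+g_s[Q_\mu,c])$ now gives the vertex $\partial^\mu\bar c^aY^a_\mu$, with
\begin{equation}
\label{eq:Y}
Y_\mu=g_s\langle[Q_\mu,\chi]\rangle,\qquad \partial^\mu D_\mu\chi=-g_s\partial^\mu[Q_\mu,c].
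\end{equation}
The brackets denote the term linear in $J$ of the renormalized gluon two-point function at $\lambda=0$. The BRST source of the gluon couples in the same way as $\partial^\mu\bar c$, so each component of $Y_\mu$ is renormalized by eq.~(\ref{eq:alien}). With $K$ denoting the overall ultraviolet pole part, this means $KY_\mu=\Delta_\mu X_i$.

It remains to find the two-point function. At $\lambda=0$ the rotated theory is abelian with a linear gauge condition. Its 1PI photon kernels, with and without $\Op_i$, are transverse and independent of that condition, and hence of $\A$. In the original frame they are covariantly conserved. The term linear in $J$ consists of two propagators attached to the kernel with $\Op_i$, so each propagator acts on a conserved source. The covariant divergence of the linearized field equation then gives $D^\mu\partial_\mu(\partial\cdot Q)=0$, that is, $\partial\cdot Q=0$ for any $\xi$. Inside the brackets we may therefore write
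\begin{equation}
\label{eq:Q}
Q_\mu=Uq_\mu+D_\mu\phi,\qquad \partial^\mu D_\mu\phi=\A Uq_-,
\end{equation}
where $q^a_\mu$ are the Landau-gauge photons of the abelian theory, with $\langle q^aq^b\rangle\propto\delta^{ab}$. By eqs.~(\ref{eq:M}) and (\ref{eq:FP}), the field $\rho=V^{-1}\phi$ satisfies
\begin{equation}
\label{eq:rho}
\Box\rho=-2(\partial M)\,q_- .
\end{equation}

The function $\langle q\,q\rangle$ and its momentum derivatives are finite at non-zero Euclidean momentum. We can thus evaluate $K$ by infrared rearrangement \cite{Vlad}: we expand in the external momenta and cut off small photon momenta. The identities below also hold with the cut. They use only that $\langle q\,q\rangle$ is transverse, diagonal in colour and invariant under translations at fixed $\tau$.

\subsection{The ghost line}

Consider
\begin{equation}
H_\mu=g_s\big\langle[\,Uq_\mu+\tfrac12D_\mu\phi\,,\,\phi\,]\big\rangle .
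\end{equation}
Under the variation $\delta_cA=Dc$ of the background we have $\delta_c(Uq_\mu)=g_s[Uq_\mu,c]$. The condition $\partial\cdot Q=0$ is preserved if $\delta_c\phi=g_s[\phi,c]+\chi$, with the same $\chi$ as in eq.~(\ref{eq:Y}). Therefore
\begin{align}
\delta_cH_\mu-g_s[H_\mu,c]&=g_s\big\langle\tfrac12[D_\mu\chi,\phi]+[Uq_\mu+\tfrac12D_\mu\phi,\chi]\big\rangle\nonumber\\
&=Y_\mu+\tfrac12g_sD_\mu\langle[\chi,\phi]\rangle .
\end{align}
Expectation values depend only on $\tau$, and $D_-=\partial_-$ annihilates such functions. The last term thus drops out on contraction with $\nb$. Comparing with eq.~(\ref{eq:alien}), we obtain
\begin{equation}
\label{eq:GH}
\G_i=KH_-,\qquad V^{-1}H_-=g_s\big\langle[\,Mq_-+\tfrac12\partial_-\rho\,,\,\rho\,]\big\rangle .
\end{equation}
Note that $KH_-$ is local, as this comparison requires. The momentum expansion of eq.~(\ref{eq:rho}) produces only terms $VP[\partial^rM\,\partial^sM^T]=P[E_rE_s^T]$.

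We now differentiate with respect to $\tau$. Inside the brackets, $\partial_-$ and $\partial_\perp$ can be integrated by parts. Using $[\partial_\perp\rho,\partial_\perp\rho]=0$ and eq.~(\ref{eq:rho}),
\begin{equation}
\tfrac12\partial\langle[\partial_-\rho,\rho]\rangle=\langle[\partial\partial_-\rho,\rho]\rangle=\tfrac12\langle[\Box\rho,\rho]\rangle=-\langle[(\partial M)q_-,\rho]\rangle .
\end{equation}
This cancels the term in which $\partial$ acts on the explicit $M$ in eq.~(\ref{eq:GH}), leaving
\begin{equation}
\partial(V^{-1}H_-)^a=g_sf^{abc}M^{bd}\,\partial\langle q_-^d\rho^c\rangle=-2g_sf^{abc}M^{bd}\,\Sigma M^{cd}.
\end{equation}
Here $\Sigma$ acts on ordinary functions $h(\tau)$ and involves a single photon,
\begin{equation}
\label{eq:Sigma}
\Sigma h=\partial\,\big\langle q_-\,\Box^{-1}(q_-\,\partial h)\big\rangle .
\end{equation}
Taking the pole part, we arrive at
\begin{equation}
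\label{eq:ode}
\partial(V^{-1}\G_i)=2P\big[M(\K M)^T\big],\qquad \K=g_s^2C_A\,K\Sigma .
\end{equation}
This equation has at most one local solution. The difference of two solutions is annihilated by $\partial+\frac12\A$. Its part of lowest degree in $A$ is then annihilated by $\partial$, and so vanishes.

\subsection{The scalar probe}

The field equation of the probe is $-\Box\Phi+2ie\,q^\mu\partial_\mu\Phi+e^2q^\mu q_\mu\Phi=0$. Setting $\Phi=h(\tau)+\Phi_1$ gives $\Box\Phi_1=2ie\,q_-\partial h$. The self-energy at order $e^2$ therefore acts on $h$ as
\begin{equation}
-4e^2\,\Sigma h+e^2\langle q^\mu q_\mu\rangle\,h .
\end{equation}
It is symmetric, because the photon two-point function is. At $e^2=g_s^2C_A/4$ its counterterm equals $\K$ up to a multiplication operator, which drops out of eq.~(\ref{eq:ode}) since $P[MM^T]=0$. We may thus use $\K h=\sum z^i_{mn}(-\partial)^m(J\partial^nh)$. Now apply
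\begin{equation}
M(-\partial)^mZ=(\partial^mM)Z-\partial\sum_{r=0}^{m-1}(\partial^rM)(-\partial)^{m-1-r}Z
\end{equation}
with $Z=J\partial^nM^T$. Summed with $z^i_{mn}$, the first term is a symmetric matrix and is removed by $P$. The second term integrates eq.~(\ref{eq:ode}). The Leibniz rule and eq.~(\ref{eq:M}) then give eq.~(\ref{eq:general}).

For $J=1$ we have $\K=\eta_i\partial^N$, and eq.~(\ref{eq:forward}) follows from
\begin{equation}
\partial\sum_{j=0}^{N-1}(-1)^j\,\partial^jM\,\partial^{N-1-j}M^T=M\,\partial^NM^T-\partial^NM\,M^T .
\end{equation}
The operator $\Sigma$ does not depend on $\xi$, which completes the derivation.

In \cite{GMSSY} the counterterm is split into the two-leg constant times the one-loop operator, plus higher-loop structures. Eq.~(\ref{eq:forward}) shows that the latter have no abelian part, for any number of loops and legs. It explains why they were found to start only at three loops for $\Op_q$ \cite{GMY,GMY5}. It also extends the three-loop $C_AC_Fn_f$ two-leg results of \cite{GMY} to every multiplicity.

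\section{The all-$N$ couplings at large $n_f$}
\label{sec:nf}

For $J=1$, the renormalized photon kernel of the abelian theory has the form
\begin{equation}
\Gamma^{\mu\nu}=-(k^2g^{\mu\nu}-k^\mu k^\nu)(1+\Pi)+i^{N-2}\big(\alpha_iT_1^{\mu\nu}+\beta_iT_0^{\mu\nu}\big),
\end{equation}
where the second term is the operator insertion and
\begin{align}
T_1^{\mu\nu}&=k_+^{N-2}\big(k_+^2g^{\mu\nu}-k_+(k^\mu\Delta^\nu+\Delta^\mu k^\nu)+k^2\Delta^\mu\Delta^\nu\big),\nonumber\\
T_0^{\mu\nu}&=k_+^N\big(g^{\mu\nu}-k^\mu k^\nu/k^2\big).
\end{align}
Eq.~(\ref{eq:Sigma}) then becomes
\begin{equation}
\Sigma h=i^{N-1}\int\frac{d^dk}{(2\pi)^d}\,\frac{(\alpha_iT_1+\beta_iT_0)_{--}}{(k^2)^2(1+\Pi)^2}\;\frac{1}{k^2-2ik_-\partial}\,\partial^2h .
\end{equation}
Only the term with $\partial^Nh$ survives the angular average. In terms of $t=2k_+k_-/k^2$, it contains the combination $\alpha_i(1-t)t^{N-2}-\frac14\beta_it^N$. The average of $t^n$ is $n!\,\Gamma(2-\ep)/\Gamma(n+2-\ep)$. After Wick rotation we find, to all orders,
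\begin{equation}
\label{eq:master}
\eta_i=-g_s^2C_A\,K\int_{|k_E|>\Lambda}\frac{d^dk_E}{(2\pi)^d\,(k_E^2)^2}\,\frac{\alpha_iw_1-\beta_iw_0}{(1+\Pi)^2},
\end{equation}
with
\begin{equation}
w_1=\frac{(1-\ep)\,\Gamma(N-1)\,\Gamma(2-\ep)}{\Gamma(N+1-\ep)},\qquad
w_0=\frac{N(N-1)\,w_1}{4(1-\ep)(N+1-\ep)} .
\end{equation}

By eq.~(\ref{eq:count}), the $n_f^{L-1}$ terms come from chains of one-loop quark bubbles. For the gluon operator this means $\alpha_g=1$ and $\beta_g=0$. For the quark operator we need the one-loop OME exactly in $\ep$, which we rederive briefly (cf.~\cite{MSvN}).

Take a polarization vector $u$ with $\Delta\cdot u=0$, so that the operator vertices with photons vanish. With $\bar x=1-x$, the quark bubble contributes
\begin{equation}
\label{eq:bubble}
-2a_sn_f\,e^{\gamma_E\ep}\,\Gamma(\ep)\int_0^1dx\Big(\frac{\mu^2}{-x\bar xk^2}\Big)^{\ep}\Big[u^2k^2\Big(\frac12-\frac{x\bar x}{1-\ep}\Big)-2x\bar x\,(u\cdot k)^2\Big]
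\end{equation}
to $u_\mu\Gamma^{\mu\nu}u_\nu$. The Feynman parameter $x$ equals the fraction $\ell_+/k_+$ of the loop momentum, because $\Delta^2=\Delta\cdot u=0$. Inserting $\Op_q$ shifts the momentum of each quark line by $-\frac12i^{N-2}\ell_+^{N-1}\Delta$. At fixed $x$, a common shift of both lines is absorbed into $\ell_-$. The relative shift leaves $k_+$ and $u\cdot k$ unchanged, and changes $k^2$ by $-i^{N-2}k_+^N(x^{N-1}+\bar x^{N-1})$. The OME therefore follows by differentiating the integrand of eq.~(\ref{eq:bubble}) with respect to $k^2$.

To write the result, let $B$ be the Euler beta function and set
\begin{equation}
r=\frac{2n_fa_s}{3\ep},\qquad v=6e^{\gamma_E\ep}\,\Gamma(1+\ep)\,B(2-\ep,2-\ep)\Big(\frac{\mu^2}{k_E^2}\Big)^{\ep}.
\end{equation}
After minimal subtraction,
\begin{equation}
\Pi=r(v-1),\qquad\alpha_q=r\big[v\,b_1(\ep)-b_1(0)\big],\qquad\beta_q=r\,v\,b_0(\ep),
\end{equation}
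where
\begin{align}
b_1+b_0&=\frac{(1-\ep)B(N-\ep,1-\ep)-2B(N+1-\ep,2-\ep)}{2B(2-\ep,2-\ep)},\nonumber\\
b_0&=-\frac{2\ep\,B(N+1-\ep,2-\ep)}{B(2-\ep,2-\ep)} .
\end{align}
Equivalently, $b_1=(N^2+N+2-4\ep)R$ and $b_0=-4\ep(N-\ep)R$, with
\begin{equation}
R=\frac{\Gamma(N-\ep)\,\Gamma(4-2\ep)}{2\,\Gamma(2-\ep)\,\Gamma(N+3-2\ep)} .
\end{equation}

The integrand of eq.~(\ref{eq:master}) is finite at $\ep=0$, so the poles do not depend on $\Lambda$. We choose $\Lambda$ such that $v=1$ at the cut; this $\Lambda$ is regular at $\ep=0$. The measure, including $g_s^2$, then becomes
\begin{equation}
\frac{a_s}{\ep}\,\frac{\Gamma(4-2\ep)}{6\,\Gamma(1+\ep)\,\Gamma(2-\ep)^3}\int_0^1dv .
\end{equation}
The remaining integrals are elementary,
\begin{equation}
\int_0^1\frac{dv}{(1-r+rv)^2}=\sum_{L\ge1}r^{L-1},\qquad
\int_0^1\frac{r\,v\,dv}{(1-r+rv)^2}=\sum_{L\ge2}\frac{r^{L-1}}{L}.
\end{equation}
Writing $\eta_i=\sum_La_s^L\eta_i^{(L)}$, we obtain for the terms with the highest power of $n_f$
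\begin{align}
\label{eq:etag}
\eta_g^{(L)}&=-C_A\Big(\frac{2n_f}{3}\Big)^{L-1}K\Big[\frac{F_g(\ep)}{\ep^L}\Big],\\
\label{eq:etaq}
\eta_q^{(L)}&=-C_A\Big(\frac{2n_f}{3}\Big)^{L-1}K\Big[\frac1{\ep^L}\Big(\frac{F_q(\ep)}{L}-\frac{3(N^2+N+2)}{N(N+1)(N+2)}\,F_g(\ep)\Big)\Big],
\end{align}
with
\begin{align}
F_g(\ep)&=\frac{\Gamma(4-2\ep)\,\Gamma(N-1)}{6\,\Gamma(1+\ep)\,\Gamma(1-\ep)\,\Gamma(2-\ep)\,\Gamma(N+1-\ep)},\\
F_q(\ep)&=F_g(\ep)\,R\,\Big[N^2+N+2-4\ep+\frac{\ep\,N(N-1)(N-\ep)}{(1-\ep)(N+1-\ep)}\Big].
\end{align}
These formulae give all poles, for every $L\ge1$ and every even $N$.

At one loop they yield $\eta_q^{(1)}=0$ and the known value $\eta_g^{(1)}=-C_A/(\ep N(N-1))$ \cite{DT,HvN}. At two loops, in terms of harmonic sums with argument $N$,
\begin{align}
\label{eq:twoloop}
\eta_g^{(2)}\Big|_{n_f}&=-\frac{2C_An_f}{3N(N-1)}\Big[\frac1{\ep^2}+\frac1\ep\Big(S_1-\frac83\Big)\Big],\nonumber\\
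\eta_q^{(2)}&=\frac{C_An_f}{(N-1)N^2(N+1)(N+2)}\nonumber\\
&\quad\times\Big[\frac{N^2+N+2}{\ep^2}-\frac{(N^2+5N+2)(N^3+N^2+N+2)}{\ep\,N(N+1)(N+2)}\Big].
\end{align}
The second expression agrees with $Z_{qA}$ in appendix C of \cite{GMY}. At three loops, we have compared the triple pole of $\eta_q$ and the coefficients of $S_1$ and $S_{1,1}$ in its single pole with the same reference, and again find agreement.

Higher orders follow by expanding Gamma functions. For example,
\begin{equation}
F_g=\frac{1-\frac83\ep+\frac43\ep^2}{N(N-1)}\big(1+2\zeta_3\ep^3+3\zeta_4\ep^4+\dots\big)\big(1+S_1\ep+S_{1,1}\ep^2+\dots\big),
\end{equation}
so that the single poles at four and five loops are
\begin{align}
\eta_g^{(4)}\Big|_{n_f^3/\ep}&=-\frac{8C_A}{27N(N-1)}\Big[S_{1,1,1}-\frac83S_{1,1}+\frac43S_1+2\zeta_3\Big],\\
\eta_g^{(5)}\Big|_{n_f^4/\ep}&=-\frac{16C_A}{81N(N-1)}\Big[S_{1,1,1,1}-\frac83S_{1,1,1}+\frac43S_{1,1}+2\zeta_3\Big(S_1-\frac83\Big)+3\zeta_4\Big].
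\end{align}

\section{Alien Feynman rules}
\label{sec:rules}

All vertices follow from eqs.~(\ref{eq:alien}) and (\ref{eq:general}) once the $E_j$ are known. The recursion (\ref{eq:E}) builds a product of matrices $\A_1\cdots\A_n$ one factor at a time. The first factor has weight $-\frac12$, and each further one has weight $\frac12$ on the left or $-1$ on the right. Let $x_l$ stand for $\partial$ acting on $\A_l$, and let $x_I=\sum_{l\in I}x_l$. The coefficient of $\A_1\cdots\A_n$ in $E_j$ is then
\begin{equation}
\label{eq:chains}
\sum_{l=1}^n\frac{(-1)^{n-l+1}}{2^l}\sum_{\{l\}=I_1\subset I_2\subset\dots\subset I_n}h_{j-n}(x_{I_1},\dots,x_{I_n}).
\end{equation}
Here $I_m\subseteq\{1,\dots,n\}$ is an interval with $m$ elements, and $h_p$ is the complete symmetric polynomial of degree $p$. Transposition reverses the product and multiplies it by $(-1)^n$.

The lowest multiplicities test eq.~(\ref{eq:forward}) against the one-loop literature. For two gluons in $\G$, eq.~(\ref{eq:chains}) gives
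\begin{equation}
\kappa_{ij}=-\frac\eta8\Big[(-1)^j+3\binom{N-2}{i}-3\binom{N-2}{i+1}\Big],
\end{equation}
which is eq.~(3.6) of \cite{FHMV}. For three gluons, the coefficient of $\partial^i\A\,\partial^j\A\,\partial^k\A$ under $P$ in eq.~(\ref{eq:forward}) is
\begin{gather}
s_{ijk}=\tfrac58(c_{ijk}+c_{kji})-\tfrac12(c_{ikj}+c_{kij})+\tfrac12\big[(-1)^ie_{kj}+(-1)^ke_{ij}\big],\\
c_{ijk}=\binom{i+j+1}{j}\binom{N-2}{k},\qquad e_{ij}=\frac12\binom{i+j+1}{i}-\frac14\binom{i+j+1}{j}.\nonumber
\end{gather}
The adjoint trace of four generators equals $d_4^{abcd}+\frac16C_A(f^{ade}f^{bce}-f^{abe}f^{cde})$. Hence\footnote{Our $\kappa^{(2)}_{ijk}$ has the index dependence of eq.~(3.33) in the arXiv version of \cite{FHMV}, but is smaller by a factor $4!$. At $N=4$ and one loop we find $\kappa^{(2)}_{000}=a_s/(24\ep)$. Here its normalization is tied to that of $\kappa^{(1)}$, since both come from the same trace.}
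\begin{equation}
\kappa^{(1)}_{ijk}=\frac\eta6\,(s_{ijk}-s_{ikj}),\qquad
\kappa^{(2)}_{ijk}=-\frac{\eta}{3C_A}\,(s_{ijk}+s_{jki}+s_{kij}).
\end{equation}
For $N=6$ one has $s_{110}=s_{101}=\frac54$, and for $N=8$ one has $s_{121}=-\frac12$ and $s_{112}=\frac{25}2$. In units of $a_s/\ep$ this gives $\kappa^{(1)}_{110}=0$ and $\kappa^{(1)}_{121}=13C_A/336$. These are the two values that were computed diagrammatically in \cite{FHMV} to fix the free parameters of the all-$N$ ansatz. By eq.~(\ref{eq:forward}), the same relations hold for the abelian part at every loop order.

Finally, we give the one-loop input for non-forward kinematics, where some gauge-variant counterterms were also encountered in \cite{BMMS}. Let the scalar have external momenta $p\nb$ and $p'\nb$ and loop momentum $\ell$. The photons then carry $k=\ell-p\nb$ and $k'=\ell-p'\nb$, and $(T_1)_{--}$ is replaced by $\frac12(k_+^{N-2}+k_+'^{\,N-2})(\ell^2-2\ell_+\ell_-)$. Combining the three propagators with Feynman parameters $y_1,y_2\geq0$ gives
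\begin{align}
\sum_{m+n=N}z^g_{mn}\,x_1^mx_2^n=\frac{a_sC_A}{2\ep}\,x_1x_2\int_{y_1+y_2\le1}dy_1dy_2\,\Big[&\big((1-y_1)x_1+y_2x_2\big)^{N-2}\nonumber\\
&+\big((1-y_2)x_2+y_1x_1\big)^{N-2}\Big].
\end{align}
We have omitted a multiple of $(x_1+x_2)^N$, which does not contribute to $\G_g$. Together with eq.~(\ref{eq:general}), this yields the one-loop aliens including total derivatives, with any number of gluons.

\section{Summary}
\label{sec:summary}

We have shown that the abelian part of the twist-two alien counterterms is determined, to all orders and for any number of gluons, by the mixing into a scalar probe. This holds in every linear covariant gauge, and with or without momentum transfer. In forward kinematics the counterterm is a single operator times a constant. We computed the highest power of $n_f$ in that constant for all loop orders and all even spins. For $\Op_q$, eqs.~(\ref{eq:forward}) and (\ref{eq:twoloop}) give the complete first non-vanishing order at all multiplicities. The results also supply the leading-$n_f$ part of every alien vertex needed for the singlet splitting functions at five loops and beyond.

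Terms with additional structure constants involve non-abelian corrections to the exchange, or more than two gluons on the ghost line, and lie outside our derivation. The first of them, the two-loop $C_A^2$ counterterm of $\Op_g$, is known with up to four legs \cite{GMSSY}. Its form at arbitrary multiplicity is left open here.

\end{document}
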